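# On the Exact G.C.D. of the Local Rankin–Selberg Integrals for $SO_{2l}\times GL_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the greatest common divisor (g.c.d.) of the local Rankin–Selberg integrals for every pair of irreducible generic representations of a quasi-split $SO_{2l}$ and of $GL_n$ over a $p$-adic field. For holomorphic sections, the order of each pole is the dimension of a cone of isotropic homomorphisms between the Langlands parameters. For good sections, the g.c.d. is Shahidi's $L$-function multiplied by an explicit polynomial. This gives a necessary and sufficient condition for the two to be equal.

## 1. Introduction

Jacquet, Piatetski-Shapiro and Shalika [JPSS83] defined the local $L$-factor of two generic representations of general linear groups as a g.c.d. of integrals, and computed it. Analogous integrals for orthogonal groups were introduced by Gelbart and Piatetski-Shapiro [GPSR87], Ginzburg [Gin90] and Soudry [Sou93]. These involve a section of an induced representation, and their g.c.d. depends on which sections are allowed.

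Kaplan [Kap13a, Kap13b] studied the g.c.d. for $SO_{2l}\times GL_n$, using the good sections of Piatetski-Shapiro and Rallis. He proved that for tempered representations it equals Shahidi's $L$-function, assuming that certain intertwining operators are holomorphic. Luo [Luo21] removed this assumption. For non-tempered representations Kaplan obtained an upper bound, which includes the poles of the intertwining operators, and in some cases a lower bound. For odd orthogonal groups, Cheng [Che21] treated $SO_5\times GL_2$.

We determine the g.c.d. exactly, for all ranks and all irreducible generic representations.

### 1.1. Main results

Let $F$ be a non-Archimedean local field of characteristic zero, with residue field of order $q$. Let $G=SO_{2l}(F)$ be split or quasi-split, and let $\pi$ and $\tau$ be irreducible generic representations of $G$ and $GL_n(F)$. Denote by $\gcd_0(\pi\times\tau,s)$ the g.c.d. of the integrals $\Psi(W,f_s,s)$ with holomorphic sections $f_s$, and by $\gcd(\pi\times\tau,s)$ the g.c.d. with good sections (Section 2.2).

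Let $V$ and $V'$ be the Weil–Deligne representations attached to $\pi$ and $\tau$, of dimensions $2l$ and $n$. The space $V$ carries an invariant non-degenerate symmetric form. Write $V'(s)=V'\otimes|\cdot|^s$. The order of the pole of $L(\pi\times\tau,s)$ at $s_0$ is the dimension of $\operatorname{Hom}_{WD}(V'(s_0)^\vee,V)$. Inside this space consider the cone
$$
\mathcal N(\pi,\tau,s_0)=\{x\in \operatorname{Hom}_{WD}(V'(s_0)^\vee,V):\ \text{the image of $x$ is totally isotropic}\}.
$$
Its dimension means the largest dimension of an irreducible component, and its codimension is taken in the space of homomorphisms. Products over $s_0$ run over $\mathbb C/\frac{2\pi i}{\log q}\mathbb Z$.

**Theorem 1.1.** *For all irreducible generic $\pi$ and $\tau$,*
$$
{\gcd}_0(\pi\times\tau,s)=\prod_{s_0}(1-q^{s_0-s})^{-\dim\mathcal N(\pi,\tau,s_0)} .
$$

**Theorem 1.2.** *For all irreducible generic $\pi$ and $\tau$,*
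$$
\gcd(\pi\times\tau,s)=L(\pi\times\tau,s)\prod_{s_0}(1-q^{s_0-s})^{\mu(s_0)},
$$
*where*
$$
\mu(s_0)=\min\{\operatorname{codim}\mathcal N(\pi,\tau,s_0),\ \operatorname{codim}\mathcal N(\pi,\tau^\vee,1-s_0)\}.
$$

**Corollary 1.3.** *For every good section, $\Psi(W,f_s,s)/L(\pi\times\tau,s)\in\mathbb C[q^{\pm s}]$. The equality $\gcd(\pi\times\tau,s)=L(\pi\times\tau,s)$ holds if and only if, for each $s_0$, one of the two cones in Theorem 1.2 is the whole space of homomorphisms.* ∎

Proposition 5.2 expresses $\dim\mathcal N$ as the maximum of finitely many explicit integers. Proposition 8.1 restates the criterion in terms of segments. The exponents $\mu(s_0)$ are unbounded, even for unramified parameters (Section 8.3). The g.c.d. is also defined in [Kap13a] for reducible $\pi$, a case we do not treat.

Several ideas in the proof come from earlier work. The filtration of the integrals by rank and the deformation of the inducing data follow Cogdell and Piatetski-Shapiro [CPS17]. Section 4 is a version for families of the germ expansion studied in [CS80, LM09, Mat20]. Reeder [Ree93] related Iwahori-fixed Whittaker functions to fixed point formulas on flag varieties. Chen and Venkatesh [CV24] interpret certain unramified integrals as traces on functions on null cones, and Theorem 1.1 agrees with that point of view.

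### 1.2. Outline

Section 2 contains preliminaries. In Section 3 we reduce to integrals over general linear groups. Section 4 expands Whittaker functions as sums over the torus fixed points of isotropic Grassmannians, and Section 5 relates these Grassmannians to $\mathcal N$. The two inequalities comprising Theorem 1.1 are proved in Sections 6 and 7. Good sections are treated in Section 8.

## 2. Preliminaries and notation

### 2.1. The groups

Fix a nontrivial additive character $\psi$ of $F$. Let $Z_k<GL_k$ be the upper unipotent subgroup, with the character $\psi(z)=\psi(\sum z_{i,i+1})$. Let $J_k$ be the antidiagonal permutation matrix, and $\eta_k=(0,\dots,0,1)$. Induction and Jacquet functors are normalized.

Let $H_n=SO_{2n+1}$ be defined by $J_{2n+1}$, and let $Q_j<H_n$ be the standard parabolic subgroup with Levi part $GL_j\times H_{n-j}$. Denote the standard basis for $H_l$ by $y_1,\dots,y_l,y_0,y_{-l},\dots,y_{-1}$.

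As in [Kap13a, §2.1], $G=G_l$ is the stabilizer in $H_l$ of $e_\gamma=y_l+\gamma y_{-l}$, for a fixed $\gamma\in F^*$. It is split exactly when $2\gamma$ is a square. Put $r=l$ in the split case and $r=l-1$ otherwise. The upper unipotent elements of $G$ form a maximal unipotent subgroup $U_G$, with the generic character $\psi_\gamma(u)=\psi(\sum_{i<l}u_{i,i+1})$. The reflection $\kappa$ in $y_0$ normalizes $G$ and $U_G$ and fixes $\psi_\gamma$.

For $k<l$ let $m:GL_k\to G$ be the embedding defined by $y_1,\dots,y_k$ and $y_{-k},\dots,y_{-1}$. In the split case put $v_\pm=\frac14(y_l-\gamma y_{-l}\pm\sqrt{2\gamma}\,y_0)$. These vectors are isotropic, and
$$
y_l=v_++\tfrac12e_\gamma+v_-.\tag{2.1}
$$
For $g\in GL_l$, let $m(g)$ act by $g$ on $Y_+=\langle y_1,\dots,y_{l-1},v_+\rangle$ and dually on $Y_+^*=\langle v_-,y_{1-l},\dots,y_{-1}\rangle$.

For $k\le r$ let $P_k=M_kU_k$ be the standard parabolic subgroup with $M_k=m(GL_k)\times G_{l-k}$. In $GL_n$ we use the same notation, with $m(g)=\operatorname{diag}(g,I_{n-k})$ and $M_k=GL_k\times GL_{n-k}$. Opposite subgroups carry a bar.

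### 2.2. The integrals

Let $\mathcal W(\pi)$ and $\mathcal W(\tau)$ be the Whittaker models with respect to $\psi_\gamma^{-1}$ and $\psi$. A holomorphic section of $\operatorname{Ind}_{Q_n}^{H_n}(\tau|\det|^{s-1/2})$ is a smooth equivariant function on $H_n$ with values in $\mathcal W(\tau)\otimes\mathbb C[q^{\pm s}]$. For $W\in\mathcal W(\pi)$, the integrals of [Kap13a, §5.1] are
$$
\Psi(W,f_s,s)=
\begin{cases}
\displaystyle\int_{U_G\backslash G}W(g)\int_{R_{l,n}}f_s(w_{l,n}xg,1)\psi_\gamma(x)\,dx\,dg& l\le n,\\[2ex]
\displaystyle\int_{U_{H_n}\backslash H_n}\int_{R^{l,n}}W(xw^{l,n}h)f_s(h,1)\,dx\,dh& l>n.
\end{cases}
$$
The properties we need of the elements $w_{l,n},w^{l,n}$ and the unipotent groups $R_{l,n},R^{l,n}$ are recalled in Section 3.

The integrals converge for $\Re s\gg0$ and are rational in $q^{-s}$. With holomorphic sections they span a fractional ideal $I(\pi,\tau)$ of $\mathbb C[q^{\pm s}]$ containing $1$ [Kap13a, §§5.5–5.6]. Its generator $P(q^{-s})^{-1}$ with $P(0)=1$ is $\gcd_0$.

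A good section is either holomorphic, or of the form $M^*(\tau^\vee,1-s)f'_{1-s}$, where $f'_{1-s}$ is holomorphic and $M^*$ is the intertwining operator normalized by the local coefficient. The good sections define $\gcd$ in the same way. By [Kap13a, §6.1 and Corollary 1.1], up to a unit of $\mathbb C[q^{\pm s}]$,
$$
\frac{\Psi(W,M^*(\tau^\vee,1-s)f'_{1-s},s)}{L(\pi\times\tau,s)}=\frac{\Psi(W,f'_{1-s},1-s)}{L(\pi\times\tau^\vee,1-s)}.\tag{2.2}
$$

### 2.3. Langlands parameters

Representations of the Weil group $W_F$ are semisimple. A supercuspidal representation of $GL_k$ and its parameter are denoted by the same letter. For a representation $E$ of $W_F$, let $E_j$ be the $|\cdot|^j$-isotypic part, and put
$$
\langle A,B\rangle=\dim(A^\vee\otimes B)_0-\dim(A^\vee\otimes B)_1 .
$$
Then
$$
\langle A^\vee,B(1)\rangle=-\langle A,B^\vee\rangle,\qquad \langle A^\vee,A^\vee\rangle=\langle A,A\rangle\ge0.\tag{2.3}
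$$
The inequality holds because $\langle A,A\rangle=\frac12\sum_\rho(a_\rho-a_{\rho(1)})^2$, where $a_\rho$ is the multiplicity of $\rho$ in $A$.

Let $(V,N)$ be the parameter of an irreducible generic representation of $G$ or of a general linear group. Put $\mathfrak g=\mathfrak{so}(V)$ or $\mathfrak{gl}(V)$ accordingly, so that $N\in\mathfrak g_1$. Let $\mathcal G$ be the centralizer of $W_F$ in $O(V)$ or $GL(V)$. We use the following known properties of the local Langlands correspondence [CKPSS04, CPSS11, Art13].

**(P1)** Shahidi's $L$- and $\gamma$-factors of pairs are those of the parameters. The same holds for the exterior square, up to a root of unity in the $\gamma$-factor [Hen10]. The $\gamma$-factors depend only on the restriction to $W_F$.

**(P2)** If $\pi$ has cuspidal support $\rho_1\otimes\dots\otimes\rho_t\otimes\pi_0$, then as a representation of $W_F$,
$$
V=\bigoplus_{i=1}^t(\rho_i\oplus\rho_i^\vee)\oplus V^{\rm an}.\tag{2.4}
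$$
Here each $\rho_i\oplus\rho_i^\vee$ is hyperbolic, and $V^{\rm an}$ is a sum of distinct irreducible orthogonal representations. For a general linear group, $V=\bigoplus\rho_i$.

**(P3)** The adjoint $L$-function is regular at $s=1$ [GI16, Proposition B.1].

Property (P3) says that $\operatorname{ad}N$ is injective on $\mathfrak g_{-1}$. By duality $[\mathfrak g_0,N]=\mathfrak g_1$. Hence *the $\mathcal G$-orbit of $N$ is open in $\mathfrak g_1$* (see also [CDFZ24]).

### 2.4. Coordinate subspaces

Let $T=(\mathbb C^*)^t$ act on (2.4) with weight $u_i$ on $\rho_i$, weight $-u_i$ on $\rho_i^\vee$, and trivially on $V^{\rm an}$. Here $u\in\mathbb C^t=\operatorname{Lie}T$. By (P2), $T$ is a maximal torus of $\mathcal G$. If $E$ is a representation of $W_F\times T$, let $E[u]$ be obtained by twisting its $\lambda$-weight space by $|\cdot|^{\lambda(u)}$.

A *coordinate subspace* is a sum of some of the $\rho_i$ and $\rho_i^\vee$, using at most one member of each pair. By (P2) these are exactly the $T$-stable isotropic $W_F$-subrepresentations of $V$. For a general linear group we omit the $\rho_i^\vee$ and regard every subspace as isotropic.

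The normalizer of $T$ in $\mathcal G$ acts on $u$ through a finite group $S$. It consists of the permutations of the summands which respect the pairs and the isomorphism classes. It is transitive on the coordinate subspaces of a given class, and $(vA)[vu]\cong A[u]$ for $v\in S$.

Let $\mathfrak p_A\subset\mathfrak g$ be the stabilizer of an isotropic $W_F$-subrepresentation $A$. In the two cases,
$$
\mathfrak g/\mathfrak p_A\cong (A^\vee\otimes A^\perp/A)\oplus\wedge^2A^\vee\qquad\text{or}\qquad \mathfrak g/\mathfrak p_A\cong A^\vee\otimes V/A .
$$
If $e$ is the isomorphism class of $A$, put
$$
\nu(e)=\dim(\mathfrak g/\mathfrak p_A)_0-\dim(\mathfrak g/\mathfrak p_A)_1 .
$$
For a general linear group, $\nu(e)=\langle A,V/A\rangle$.

For a coordinate subspace $A$, let $T_A(u)$ and $E_A(u)$ be the products of the weights of $T$ on $(\mathfrak g/\mathfrak p_A)_0$ and $(\mathfrak g/\mathfrak p_A)_1$. None of these weights is zero.

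Objects attached to $\tau$ carry a prime.

## 3. Reduction to integrals over $GL_k$

For a Whittaker function $W$ on $G$ or $GL_n$ and $g\in GL_k$, put
$$
W_{[k]}(g)=\delta_{P_k}^{-1/2}(m(g))W(m(g)),\qquad g*W=\delta_{P_k}^{-1/2}(m(g))\,m(g)\cdot W .
$$
The modulus characters are $|\det g|^{2l-k-1}$ and $|\det g|^{n-k}$. For $\Phi\in\mathcal S(F^k)$ define
$$
\Psi_k(W,W',\Phi,s)=\int_{Z_k\backslash GL_k}W_{[k]}(g)W'_{[k]}(g)\Phi(\eta_kg)|\det g|^s\,dg,
$$
and let $\Psi_0=W(1)W'(1)$. The following two observations also hold with $GL_l$ in place of $G$.

**(a)** If $k<l$, right translation by suitable elements of $U_k$ multiplies $W_{[k]}(g)$ by $\psi(\eta_kgx)$, for any $x\in F^k$. Thus $W_{[k]}(g)=0$ for large $\eta_kg$, and $\Phi(\eta_kg)$ can be absorbed into $W$. So the integrals with Schwartz functions and those with $\Phi=1$ have the same span.

**(b)** The set $F^k\setminus\{0\}$ is the quotient of $GL_k$ by the mirabolic subgroup. Hence if $\Phi(0)=0$, then $\Psi_k$ is a $\mathbb C[q^{\pm s}]$-combination of integrals $\Psi_{k-1}(g*W,g*W',1,s)$. If $\Phi$ is the characteristic function of a small neighborhood of $\eta_k$, then $\Psi_k$ is a nonzero constant times $\Psi_{k-1}(W,W',1,s)$.

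**Proposition 3.1.** *The ideal $I(\pi,\tau)$ is spanned by the integrals $\Psi_k(W,W',\Phi,s)$ with $0\le k\le\min(n,r)$, $W\in\mathcal W(\pi)\cup\mathcal W(\pi^\kappa)$ and $W'\in\mathcal W(\tau)$.*

*Proof of Proposition 3.1.* By (a) and (b) it suffices to consider $k=\min(n,r)$. The representation $\pi^\kappa$ matters only for $k=l$, since $\kappa$ commutes with $m(GL_{l-1})$.

*The case $l>n$.* Here $R^{l,n}$ consists of the elements $m\left(\begin{smallmatrix}I_n&0\\ *&I_{l-n-1}\end{smallmatrix}\right)$, and $w^{l,n}$ conjugates the Levi part of $Q_n$ to $m(GL_n)$. By the Iwasawa decomposition, $\Psi(W,f_s,s)$ is a combination of integrals
$$
\int_{Z_n\backslash GL_n}\Big(\int_{R^{l,n}}W_1(m(g)x)\,dx\Big)W'(g)|\det g|^{s-l+(n+1)/2}dg .
$$
Each of these is obtained from a section supported near the identity coset.

The support in $x$ lies in a compact set independent of $g$ [Kap13a, §5.4], so the inner integral equals $W_2(m(g))$ for some $W_2\in\mathcal W(\pi)$. Every function $W_2(m(g))$ arises in this way [Kap13a, §5.2]. We obtain exactly the integrals $\Psi_n$.

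*The case $l\le n$.* Put $w=w_{l,n}$ and $R=R_{l,n}$. Let $Q<H_l$ be the stabilizer of $Y=\langle y_1,\dots,y_l\rangle$, and let $U$ be the unipotent radical of $Q_{n-l}$. We recall from [Kap13a, §3.1] that $U=C\ltimes R$, where $C=U\cap w^{-1}Q_nw$ is a space of $l\times(n-l)$ matrices. The character $\psi_\gamma$ of $U$ is fixed by $G$, and the inner integral
$$
\Omega(g)=\int_Rf_s(wxg,1)\psi_\gamma(x)\,dx
$$
is an integral over $C\backslash U$.

If $p\in Q$ acts on $Y$ by $b\in GL_l$, then $wpw^{-1}\in Q_n$ has Levi component $\operatorname{diag}(b,I_{n-l})$. Conjugation by $p$ multiplies the measure on $C\backslash U$ by $|\det b|^{l-n}$.

By [Kap13a, §5.3] we may assume, without changing $\Omega$, that $f_s$ is supported in the open cell $Q_nwQ_{n-l}$. For $h\in H_l$ define
$$
\mathcal F(h)=\int_Rf_s(wxh,\cdot)\,\psi_\gamma(h^{-1}xh)\,dx\in\mathcal W(\tau)\otimes\mathbb C[q^{\pm s}].
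$$
If $g=ph\in G$, with $p$ and $b$ as above, the substitution $x\mapsto pxp^{-1}$ gives
$$
\Omega(g)=|\det b|^{s+l-(n+1)/2}\,\mathcal F(h)(\operatorname{diag}(b,I_{n-l})).\tag{3.1}
$$

Modulo $Q_n$, the open cell fibers over $Q\backslash H_l$. Suppose $\Sigma\subset H_l$ maps homeomorphically onto an open subset of $Q\backslash H_l$. The part of the cell above it is parametrized by $R\times\Sigma$, and we can prescribe $f_s$ freely there. So as $f_s$ varies over the sections supported in this part, $\mathcal F|_\Sigma$ varies over all locally constant compactly supported functions.

The integral $\Psi$ is $G$-invariant. By a partition of unity, it suffices to use sets $\Sigma$ which together meet all $G$-orbits on $Q\backslash H_l$. We identify this space with the set of maximal isotropic subspaces by $h\mapsto h^{-1}Y$.

If $G$ is not split there is one orbit, and we take $\Sigma=G_1\overline U_{l-1}$. Writing $g=m(b)h$ with $b\in GL_{l-1}$, (3.1) gives
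$$
\Psi(W,f_s,s)=\int_\Sigma\Psi_{l-1}(h\cdot W,\mathcal F(h),1,s)\,dh,
$$
as required.

If $G$ is split, the orbits are those of $Y$, $Y_+$ and $\kappa Y_+$. Let $\Sigma$ be the unipotent radical of the stabilizer of $Y_+^*$ in $H_l$. It acts simply transitively on the isotropic complements of $Fe_\gamma\oplus Y_+^*$. These include $Y$ and $Y_+$, and $\Sigma\cap G=\overline U_l$.

Regard a row vector $\eta$ as a linear form on $Y_+$. Let $\eta\mapsto\eta^\sharp\in Y_+^*$ be the $GL_l$-equivariant isomorphism with $\eta_l^\sharp=v_-$. Let $Y(\eta)$ be the graph of
$$
Y_+\to Fe_\gamma\oplus Y_+^*,\qquad \xi\mapsto\eta(\xi)(\tfrac12e_\gamma+\eta^\sharp).
$$
By (2.1), $Y=Y(\eta_l)$, and therefore $m(b)^{-1}Y=Y(\eta_lb)$. Define $h(\eta)\in\Sigma$ by $h(\eta)^{-1}Y=Y(\eta)$. Then $(\eta,v)\mapsto h(\eta)v$ is a homeomorphism $F^l\times\overline U_l\to\Sigma$.

Moreover $m(b)=p\,h(\eta_lb)$ with $p\in Q$. This $p$ acts on $Y$ by $b$, because the projection onto $Y_+$ is $\Sigma$-invariant and commutes with $m(b)$. For $\mathcal F(h(\eta)v)=\Phi(\eta)\varphi(v)W'$, formula (3.1) now gives
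$$
\Psi(W,f_s,s)=\int_{\overline U_l}\varphi(v)\,\Psi_l(v\cdot W,W',\Phi,s)\,dv .
$$
Exchanging $v_+$ and $v_-$ accounts for the orbit of $\kappa Y_+$, and gives the integrals for $\pi^\kappa$. ∎

## 4. Germs of Whittaker functions

In this section $\pi$ is an irreducible generic representation of $G$ or of a general linear group, and $\chi$ is the generic character. Weyl elements are represented using the pinning defined by $\chi$, so that they are compatible with $\chi$.

### 4.1. Families

Choose the cuspidal support $\rho=\rho_1\otimes\dots\otimes\rho_t\otimes\pi_0$ on a standard Levi subgroup to be *antidominant*. This means that its real exponent pairs non-positively with the coroots of the unipotent radical. Let $\rho_u$ be obtained by twisting each $\rho_i$ by $|\det|^{u_i}$. For $\pi^\kappa$ we use $\rho^\kappa$, with the same decomposition (2.4).

Jacquet integrals of standard sections of $\operatorname{Ind}(\rho_u)$ are entire in $u$ [CS80]. Let $\mathcal L(\pi)$ be the module which the resulting Whittaker functions $W(u;g)$ span over the holomorphic germs at $u=0$.

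For a coordinate subspace $A$ of dimension $k$, let $\sigma_A(u)$ be the representation of $GL_k$ induced from the constituents of $A[u]$, in an order which is antidominant at $u=0$. Let $\mathcal L(A)$ be the corresponding module, with coefficients depending on all of $u$.

**Lemma 4.1.** *Let $w\rho$ be a conjugate of $\rho$ on a standard Levi subgroup. Every $W\in\mathcal L(\pi)$ is the Jacquet integral of a section of $\operatorname{Ind}(w\rho_u)$ holomorphic at $u=0$. Moreover, $\{W(0;\cdot):W\in\mathcal L(\pi)\}=\mathcal W(\pi)$.*

*Proof of Lemma 4.1.* The intertwining operator multiplied by the local coefficient preserves Jacquet integrals. It is a product of rank one operators of the same kind [Sha81, Theorem 2.1.1 and Proposition 3.2.1]. By antidominance, each factor is attached to a unitary generic supercuspidal representation at a point $z$ with $\Re z\le0$.

For such data, the standard operator divided by $\prod_iL(iz,r_i)$ is entire [CS98, Theorem 5.1], where the $r_i$ are the usual pieces of the adjoint action. The local coefficient is a monomial times $\prod_iL(1-iz,\tilde r_i)/L(iz,r_i)$, and the numerator is holomorphic for $\Re z\le0$ [Sha90, Theorem 3.5 and §7]. This proves the first assertion.

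Now choose $w$ so that $\pi$ is a quotient of $\operatorname{Ind}(w\rho)$. By uniqueness, the Jacquet integral on this representation factors through $\pi$. The functions $W(0;\cdot)$ therefore form a nonzero submodule of the irreducible module $\mathcal W(\pi)$. ∎

In particular, $\mathcal L(A)$ does not depend on the antidominant order chosen.

### 4.2. The expansion

Call $u$ *generic* if it avoids a suitable countable union of proper analytic subsets. For generic $u$ the representation $\operatorname{Ind}(\rho_u)$ is irreducible. By the Geometrical Lemma [BZ77], its Jacquet module along $P_k$ is a direct sum of irreducible generic representations
$$
\omega_A(u)=\sigma_A(u)\otimes\pi_A(u),
$$
on which the center of $GL_k$ acts by distinct characters. Here $\pi_A(u)$ is induced from the rest of the cuspidal data.

Each coordinate subspace $A$ of dimension $k$ occurs once, except when the group is $G$ and $k=l$. In that case each $A$ occurs for $\pi$ or for $\pi^\kappa$. Sums over $A$ run over the subspaces which occur.

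**Proposition 4.2.** *There are units $b_A(u)$ and maps $W\mapsto W_A$ from $\mathcal L(\pi)$ to $\mathcal L(A)$ with the following properties. The maps are linear over the holomorphic germs and carry $*$ to right translation. Put $c_A=b_AE_A/T_A$.*

1. *If $\eta_kg$ is small enough, depending on $W$ but not on $u$, then*
$$W_{[k]}(u;g)=\sum_Ac_A(u)W_A(u;g).$$
2. *The number $b_A(0)$ depends only on the isomorphism class of $A$.*
3. *There is $W\in\mathcal L(\pi)$ such that $W_A(0;1)=1$ for all $A$.*

*Proof of Proposition 4.2.* Write $P=MU$ for $P_k$, and let $\lambda_A$ be the Jacquet integral on $\omega_A(u)$. By Lemma 4.1 and induction in stages, there is a unique holomorphic section $f_A$ of $\operatorname{Ind}_P(\omega_A(u))$ with
$$
W(u;h)=\int_{\widetilde U}\lambda_A(f_A(wxh))\chi^{-1}(x)\,dx .\tag{4.1}
$$
Here $\widetilde U=w^{-1}\overline Uw$ is a standard unipotent radical, and $w$ depends only on $P$. Define
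$$
W_A(u;g)=\lambda_A\big(\omega_A(u)(m(g))f_A(1)\big).
$$

On $\operatorname{Ind}_{\overline P}(\omega_A(u))$ we have the Whittaker functions $W_f(h)=\int_U\lambda_A(f(xh))\chi^{-1}(x)dx$, and the standard intertwining operator $Jf(h)=\int_Uf(xh)dx$. Define $c_A(u)$ by requiring that the Whittaker function (4.1) of $Jf$ be $c_A(u)W_f$.

This is the inverse of a local coefficient. By [Sha90, Theorem 3.5] and (P1), it is a monomial in $q^{\pm u_1},\dots,q^{\pm u_t}$ times
$$
L(\mathfrak n,0)/L(\mathfrak n^\vee,1),\qquad \mathfrak n=(\mathfrak g/\mathfrak p_A)[u].
$$
The factors which are not units at $u=0$ come from the weights on $(\mathfrak g/\mathfrak p_A)_0$ and $(\mathfrak g/\mathfrak p_A)_1$, respectively. Hence $c_A=b_AE_A/T_A$ with $b_A$ a unit.

(1) Fix a generic $u$. For $x$ in a compact subset of $U$ we have $\chi(m(g)xm(g)^{-1})=1$ once $\eta_kg$ is small. When the group is $G$ and $k=l>1$, one needs instead that the wedge of the last two rows of $g$ be small. This follows from the smallness of the last row on the support of any given Whittaker function on $GL_l$, which is enough.

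The Whittaker model of $\operatorname{Ind}(\rho_u)$ is spanned by two kinds of functions. The first are the functions $x\cdot W-W$ with $x\in U$. For these, both sides of (1) vanish when $\eta_kg$ is small.

The second are the functions $W_f$, with $f\in\operatorname{Ind}_{\overline P}(\omega_A(u))$ supported in $\overline PU$. They map onto the summand $\omega_A(u)$ of the Jacquet module, so $(W_f)_B=0$ for $B\ne A$. For small $\eta_kg$, a change of variables gives
$$
(W_f)_{[k]}(g)=\lambda_A\big(\omega_A(u)(m(g))Jf(1)\big)=c_A(u)(W_f)_A(g).
$$

Thus (1) holds for each generic $u$, with a bound on $\eta_kg$ depending on $u$. By Baire's theorem, one bound works for a set of $u$ which is dense in some open set. Both sides are meromorphic in $u$ for fixed $g$, so this bound works for all $u$.

(2) Let $v\in S$, and suppose that $A$ and $vA$ both occur. For generic $u$, $\omega_{vA}(vu)$ is isomorphic to $\omega_A(u)$, or possibly to $\omega_A(u)^\kappa$ if the group is $G$ and $k<l$. In the latter case $\kappa$ preserves $P$, $\chi$ and the pinning, hence also $w$. Therefore $c_{vA}(vu)=c_A(u)$. The same identity holds for $E_A/T_A$, so $b_{vA}(0)=b_A(0)$.

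(3) Take $W^0\in\mathcal L(\pi)$ with $W^0(0;1)=1$. Jacquet integrals stabilize [CS80]. So at $u=0$ and $h=1$, the finitely many integrals (4.1) for $W^0$ may all be taken over one compact open subgroup $C<\widetilde U$. Put
$$
W=\int_C\chi^{-1}(x)\,(wx)\cdot W^0\,dx .
$$
Then $W_A(0;1)$ is the integral (4.1) for $W^0$, which equals $1$. ∎

## 5. The isotropic cone

For an isomorphism class $e$, let $\mathbf X_e$ be the variety of isotropic $W_F$-subrepresentations of $V$ of class $e$. It is a product of isotropic Grassmannians and partial flag varieties, homogeneous under $\mathcal G$. Its $T$-fixed points are the coordinate subspaces of class $e$.

The tangent space at $A$ is $(\mathfrak g/\mathfrak p_A)_0$. Let $\mathbf E$ be the bundle with fibers $(\mathfrak g/\mathfrak p_A)_1$. The operator $N$ defines a section of $\mathbf E$, with zero locus
$$
\mathbf X_e^N=\{A\in\mathbf X_e:NA\subset A\}.
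$$

The pairs $(A,X)$ with $X\in(\mathfrak p_A)_1$ form a vector bundle over $\mathbf X_e$. Its projection to $\mathfrak g_1$ is equivariant, hence submersive above the open orbit of $N$. So the section is transversal. Thus $\mathbf X_e^N$ is empty or smooth of pure dimension $\nu(e)$, and its class is $c_{\rm top}(\mathbf E)$.

### 5.1. Localization

Let $(h_A)$ be power series in $u$, with coefficients in a $\mathbb C$-algebra, indexed by the fixed points of $\mathbf X_e$. Put
$$
\bar h_A(u)=|S|^{-1}\sum_{v\in S}h_{vA}(vu).
$$
We have $H^*_{\mathcal G}(\mathbf X_e,\mathbb C)=\mathbb C[u]^{S_A}$, where $S_A$ is the stabilizer of a fixed point $A$. Therefore the degree $j$ part of $(\bar h_A)$ is the restriction of an equivariant class. Let $[h]_j$ be its image in ordinary cohomology.

**Lemma 5.1.** *The average over $S$ of $\sum_Ah_AE_A/T_A$ is a power series in $u$. Its constant term is $\int_{\mathbf X_e^N}[h]_{\nu(e)}$, and is zero if $\mathbf X_e^N$ is empty.*

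*Proof of Lemma 5.1.* The average is $\sum_A\bar h_AE_A/T_A$. By the localization formula [AB84], this is the equivariant integral of $\bar h\,c_{\rm top}(\mathbf E)$ over $\mathbf X_e$. Its constant term is the ordinary integral. ∎

When applying the lemma, we put $h_A=0$ for the subspaces which do not occur in Proposition 4.2.

### 5.2. The dimension of the cone

Twisting $\tau$ reduces Theorem 1.1 to the point $s_0=0$. Put $\mathcal N=\mathcal N(\pi,\tau,0)$.

A tensor $x\in(V\otimes V')_0$ determines smallest subspaces $A\subset V$ and $A'\subset V'$ with $x\in A\otimes A'$, and $A'\cong A^\vee$. It lies in $\mathcal N$ if and only if $A$ is isotropic and $(N\otimes1+1\otimes N')x=0$. Let $\mathcal N_e\subset\mathcal N$ be the stratum where $A$ has class $e$, and put
$$
D(e)=\nu(e)+\nu'(e^\vee)+\langle e,e\rangle=\nu(e)+\langle e^\vee,V'\rangle .
$$

**Proposition 5.2.** *The stratum $\mathcal N_e$ is nonempty if and only if both $\mathbf X_e^N$ and $\mathbf X'^{N'}_{e^\vee}$ are nonempty. In that case it has pure dimension $D(e)$. Hence $\dim\mathcal N$ is the maximum of $D(e)$ over these $e$.*

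*Proof of Proposition 5.2.* Consider the triples $(x,X,X')\in(V\otimes V')_0\times\mathfrak g_1\times\mathfrak g'_1$ such that $A$ is isotropic of class $e$ and $(X\otimes1+1\otimes X')x=0$. The possible $x$ form a smooth variety of dimension
$$
\dim\mathbf X_e+\dim\mathbf X'_{e^\vee}+\dim(A\otimes A')_0 .
$$

For fixed $x$, the equation says that $X$ preserves $A$, that $X'$ preserves $A'$, and that an element of $(A\otimes A')_1$ vanishes. These linear conditions are independent, since $(\mathfrak p_A)_1\to\mathfrak{gl}(A)_1$ is onto. So the triples form a smooth variety of dimension $\dim\mathfrak g_1+\dim\mathfrak g_1'+D(e)$. Since the orbit of $(N,N')$ is open, the fiber $\mathcal N_e$ above it is empty or of pure dimension $D(e)$.

If $\mathcal N_e$ is nonempty, so are $\mathbf X_e^N$ and $\mathbf X'^{N'}_{e^\vee}$. Conversely, take $A$ and $A'$ in these varieties and a non-degenerate $x\in(A\otimes A')_0$. The orbit of $N$ meets $(\mathfrak p_A)_1$ in a nonempty Zariski open set, whose image in $\mathfrak{gl}(A)_1$ is open and dense. The same holds for $N'$.

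Identify $\mathfrak{gl}(A)_1$ with $\mathfrak{gl}(A')_1$ by the negative transpose with respect to $x$. The two dense open sets meet. This gives a triple above the orbit of $(N,N')$, so $\mathcal N_e\ne\emptyset$. ∎

## 6. The upper bound

### 6.1. The integrals in families

We allow $\pi$ to be a representation of $G$ or of a general linear group. Let $\mathcal O$ be the ring of holomorphic germs at the origin in $(u,u',s)$, and let $\operatorname{ord}$ be the order of vanishing there. It is a valuation on the fraction field. Let $\mathcal K$ be obtained from $\mathcal O$ by inverting all linear forms $s+\lambda(u,u')$. Then $\mathcal K\subset\mathbb C((s))[[u,u']]$.

Let $W\in\mathcal L(\pi)$ and $W'\in\mathcal L(\tau)$. Splitting the domain according to $|\det g|$ makes $\Psi_k(W,W',\Phi,s)$ a Laurent series in $q^{-s}$. Its coefficients are integrals over compact sets, so they are holomorphic in $(u,u')$.

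This series is rational, and its germ belongs to $\mathcal K$. To see this, take $\Phi$ with small support and $\Phi(0)=1$, and put $\Theta\Phi(x)=\Phi(\varpi^{-1}x)$, where $\varpi$ is a uniformizer. By Proposition 4.2,
$$
\Psi_k(W,W',\Phi,s)=\sum_{A,A'}c_Ac'_{A'}\Psi_k(W_A,W'_{A'},\Phi,s).\tag{6.1}
$$
The operator $\Theta$ multiplies the $(A,A')$ term by $\theta_{AA'}=\omega_{\sigma_A(u)}(\varpi)\,\omega_{\sigma_{A'}(u')}(\varpi)\,q^{-ks}$, where $\omega_\sigma$ denotes the central character. Hence $\prod(\Theta-\theta_{AA'})$ annihilates (6.1).

By (b), multiplication by $\prod(1-\theta_{AA'})$ therefore takes every integral $\Psi_k$ into the span of the integrals $\Psi_{k-1}$. Each $1-\theta_{AA'}$ is invertible in $\mathcal K$, so the assertion follows by induction. Setting $u=u'=0$ recovers the integrals of Section 3.

Let $\mathcal I_k\subset\mathcal K$ be the $\mathcal O$-span of all the $\Psi_j$ with $j\le k$. For $\dim A=\dim A'=j$, let $\mathcal J(A,A')$ be the $\mathcal O$-span of the $GL_j\times GL_j$ integrals $\Psi_j$ formed from $\mathcal L(A)$ and $\mathcal L(A')$. Thus $\mathcal J(0,0)=\mathcal O$.

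### 6.2. Proof of the bound

**Claim 6.1.** *We have $\mathcal I_k\subset\sum c_Ac'_{A'}\mathcal J(A,A')$, where the sum is over the pairs with $\dim A\le k$ and $A'\cong A^\vee$.*

**Claim 6.2.** *If $A'\cong A^\vee$, every element of $\mathcal J(A,A')$ has order at least $-\langle A,A\rangle$.*

We first deduce that the elements of $I(\pi,\tau)$ have poles of order at most $\dim\mathcal N$ at $s=0$. By Proposition 3.1 and Lemma 4.1, it suffices to treat the value at $u=u'=0$ of an element $\Psi\in\mathcal I_k$, for $\pi$ or $\pi^\kappa$. The claims give
$$
\Psi=\sum_e\ \sum_{A\cong e,\ A'\cong e^\vee}\frac{E_A(u)}{T_A(u)}\,\frac{E'_{A'}(u')}{T'_{A'}(u')}\,h_{AA'},\qquad h_{AA'}\in\mathcal K,\quad\operatorname{ord}h_{AA'}\ge-\langle e,e\rangle .
$$

Average over $S\times S'$ and set $u=u'=0$. The left-hand side becomes $\Psi(0,0,s)$. On the right apply Lemma 5.1, first in $u$ and then in $u'$.

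By Proposition 5.2, a class $e$ contributes only if $\mathcal N_e\neq\emptyset$. Its contribution is then a linear combination of the coefficients of the $h_{AA'}$ in degree $\nu(e)$ in $u$ and degree $\nu'(e^\vee)$ in $u'$. These are Laurent series in $s$, with poles of order at most
$$
\langle e,e\rangle+\nu(e)+\nu'(e^\vee)=D(e)\le\dim\mathcal N .
$$
This is the upper bound.

### 6.3. Proofs of claims

*Proof of Claim 6.1.* We use induction on $k$, the case $k=0$ being clear. Extend scalars to $\mathcal O$. Let $\mathcal B(W,W')\in\mathcal K/\mathcal I_{k-1}$ be the class of $\Psi_k(W,W',\Phi,s)$, where $\Phi(0)=1$. By (b) it does not depend on $\Phi$, and therefore
$$
\mathcal B(g*W,|\det g|^s\,g*W')=\mathcal B(W,W')\qquad(g\in GL_k).
$$

Let $z$ belong to the Bernstein center of $GL_k$, and let $z^\vee$ be its image under $g\mapsto g^{-1}$. They act on the smooth modules $\mathcal L(\pi)$ and $\mathcal L(\tau)\otimes|\det|^s$. The invariance of $\mathcal B$ shows that it vanishes on the image of $\partial=z\otimes1-1\otimes z^\vee$.

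On the $(A,A')$ term of (6.1), $\partial$ acts by
$$
d_{AA'}=z(\sigma_A(u))-z\big((\sigma_{A'}(u')|\det|^s)^\vee\big)\in\mathcal O .
$$
Choose $z$ separating the finitely many cuspidal supports which appear at the origin. Then $d_{AA'}$ is a unit whenever $A'\not\cong A^\vee$. The operator
$$
\prod_{A'\not\cong A^\vee}(1-d_{AA'}^{-1}\partial)
$$
does not change the value of $\mathcal B$, and it annihilates the terms of (6.1) with $A'\not\cong A^\vee$. Taking $\Phi$ with sufficiently small support proves the claim. ∎

*Proof of Claim 6.2.* We use induction on $k=\dim A$, and may assume $k>0$. Let $W_1\in\mathcal L(A)$, $W_2\in\mathcal L(A')$, and put $\widetilde W_i(g)=W_i(J_k{}^tg^{-1})$. The functional equation [JPSS83, Theorem 2.7] reads
$$
\gamma(\sigma_A(u)\times\sigma_{A'}(u'),\psi,s)\,\Psi_k(W_1,W_2,\Phi,s)=\pm\Psi_k(\widetilde W_1,|\det|\widetilde W_2,\widehat\Phi,-s).
$$
By (P1), the $\gamma$-factor has order $\dim(A\otimes A')_0-\dim(A\otimes A')_1=\langle A,A\rangle$. We must show that the right-hand side has non-negative order.

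The involution $W\mapsto\widetilde W$ preserves antidominance. So the right-hand side is an integral for the cuspidal supports $A^\vee$ and $A(1)$, with the signs of the variables reversed. Apply Claim 6.1 to this pair.

Since $A(1)\not\cong A$, there is no term of dimension $k$. Consider a term with $B\subset A^\vee$ and $B^\vee\cong B'\subset A(1)$. By Proposition 4.2 and the induction hypothesis, its order is at least
$$
-\big(\langle B,A^\vee\rangle-\langle B,B\rangle\big)-\big(\langle B^\vee,A(1)\rangle-\langle B,B\rangle\big)-\langle B,B\rangle .
$$
By (2.3) this equals $\langle B,B\rangle\ge0$. ∎

## 7. The lower bound

### 7.1. Proof of the bound

Put $d=\dim\mathcal N$. We construct an element of $I(\pi,\tau)$ with a pole of order $d$ at $s=0$. Since $1\in I(\pi,\tau)$, we may assume $d>0$.

Among the classes with $\dim\mathcal N_e=d$, choose $e$ of *smallest* dimension $k$. Then $1\le k\le\min(n,r)$. Replacing $\pi$ by $\pi^\kappa$ if necessary, we may assume that some $A$ of class $e$ occurs in Proposition 4.2. For $j=0,1$, let $\mathbf F_j$ be the bundle on $\mathbf X_e$ with fibers $(A\otimes V')_j$.

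**Claim 7.1.** *Let $K<GL_k$ be a compact open subgroup, and fix a neighborhood of $0$ in $F^k$. There are $W'\in\mathcal W(\tau)$, $a\in F^*$ and $\Phi$ supported in this neighborhood such that*
$$
\Psi_k(W_1,W',\Phi,s)=\omega_\sigma((-1)^{n-1}a)\,|a|^{ks}\,\gamma(\sigma\times\tau,\psi,s)^{-1}\,W_1(J_k)
$$
*for every irreducible generic representation $\sigma$ of $GL_k$ and every $K$-invariant $W_1\in\mathcal W(\sigma,\psi^{-1})$.*

**Claim 7.2.** $\displaystyle\int_{\mathbf X_e^N}c_{\nu(e)}(\mathbf F_1-\mathbf F_0)>0.$

Start with the family in Proposition 4.2(3). Choose $z$ in the Bernstein center of $GL_k$ separating the classes of coordinate subspaces. Apply $\prod_{B\not\cong e}(z-z(\sigma_B(u)))$ to the family, translate by $J_k$, and rescale. We obtain $W\in\mathcal L(\pi)$ such that
$$
W_A=0\quad(A\not\cong e),\qquad W_A(0;J_k)=1\quad(A\cong e).
$$

Choose $W'$ and $\Phi$ by Claim 7.1, with $K$ fixing $W$ and with $\Phi$ supported where Proposition 4.2(1) holds. Here $\tau$ is not deformed.

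By (P1), $\gamma(\sigma_A(u)\times\tau,\psi,s)^{-1}$ is a unit, whose value at the origin depends only on $e$, times
$$
\frac{\prod_{\lambda_1}(s+\lambda_1(u))}{\prod_{\lambda_0}(s+\lambda_0(u))}=s^{-\langle e^\vee,V'\rangle}\sum_{i\ge0}s^{-i}\,c_i^T(\mathbf F_1-\mathbf F_0)|_A .
$$
Here $\lambda_j$ runs over the weights on $(A\otimes V')_j$, and $c_i^T$ is the equivariant Chern class. Therefore
$$
\Psi_k(W,W',\Phi,s)=s^{-\langle e^\vee,V'\rangle}\sum_{A\cong e}\frac{E_A}{T_A}\,h_A(u,s)\sum_{i\ge0}s^{-i}\,c_i^T(\mathbf F_1-\mathbf F_0)|_A ,
$$
with $h_A$ holomorphic.

By Proposition 4.2(2), $h_A(0,0)$ is the same nonzero number for all $A$ which occur. So the averages $\bar h_A$ have a common value $\bar h(0)\ne0$ at the origin.

Now average over $S$, set $u=0$ and apply Lemma 5.1. A monomial in $\bar h_A$ of degree $i$ in $u$ and $j$ in $s$ contributes a multiple of $s^{i+j-D(e)}$. Since $D(e)=d$,
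$$
\Psi_k(W(0;\cdot),W',\Phi,s)=s^{-d}\Big(\bar h(0)\int_{\mathbf X_e^N}c_{\nu(e)}(\mathbf F_1-\mathbf F_0)+O(s)\Big).
$$
This belongs to $I(\pi,\tau)$ by Proposition 3.1, and has a pole of order $d$ by Claim 7.2. Together with Section 6, this proves Theorem 1.1. ∎

### 7.2. Proofs of claims

*Proof of Claim 7.1.* First let $k<n$. By [JPSS83, Theorem 2.7], the product $\omega_\sigma(-1)^{n-1}\gamma(\sigma\times\tau,\psi,s)\Psi_k(W_1,W',1,s)$ equals
$$
\int_{Z_k\backslash GL_k}\int\widetilde W_1(g)\,W''\begin{pmatrix}g&&\\x&I_{n-k-1}&\\&&1\end{pmatrix}|\det g|^{1-s-(n-k)/2}\,dx\,dg,
$$
where $W''=\operatorname{diag}(I_k,J_{n-k})\cdot\widetilde W'$.

The restriction of $W''$ to the mirabolic subgroup may be any smooth Whittaker function which is compactly supported modulo $Z_n$ [BZ76]. Take it supported on $Z_nK_1$ and constant on $K_1$, where $K_1$ is a small congruence subgroup of the mirabolic subgroup. Then the integrand is supported where $x$ is small and $g$ is close to $1$ modulo $Z_k$. After rescaling $W'$, the integral equals $\widetilde W_1(1)=W_1(J_k)$.

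Translate $W'$ by $a^{-1}I_k$, using $*$. This multiplies $\Psi_k$ by $\omega_\sigma(a)|a|^{ks}$. For small $a$ it also confines $\eta_kg$ to a small ball, and we take $\Phi$ to be the characteristic function of this ball.

If $k=n$, choose $\widetilde W'$ in the same way and let $\widehat\Phi$ be the characteristic function of a small neighborhood of $\eta_n$. The dual integral is again a fixed nonzero multiple of $W_1(J_k)$. Now replace $\Phi(x)$ by $\Phi(a^{-1}x)$ and rescale. ∎

*Proof of Claim 7.2.* Let $f_j$ be the rank of $\mathbf F_j$, so that $d=\nu(e)+f_0-f_1$. Let $\mathbb P$ be the bundle of lines in $\mathbf F_0$ over $\mathbf X_e^N$, and $\xi=c_1(\mathcal O_{\mathbb P}(1))$. The push-forward of $\xi^{f_0-1+i}$ is $c_i(-\mathbf F_0)$. Hence
$$
\int_{\mathbf X_e^N}c_{\nu(e)}(\mathbf F_1-\mathbf F_0)=\int_{\mathbb P}\xi^{d-1}c_{\rm top}(\mathbf F_1\otimes\mathcal O_{\mathbb P}(1)).\tag{7.1}
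$$

The operator $N\otimes1+1\otimes N'$ defines a section of $\mathbf F_1\otimes\mathcal O_{\mathbb P}(1)$. Its zeros are the pairs $(A,[x])$ such that $x\in\mathcal N$ and the image of $x$ lies in $A$. For such a pair, either $x\in\mathcal N_e$ and $x$ determines $A$, or $x\in\mathcal N_{e_1}$ with $\dim e_1<k$. By the choice of $e$, the latter strata have dimension less than $d$. They also contain the boundary of $\mathcal N_e$.

Thus $d-1$ general hyperplanes in $\mathbb P((V\otimes V')_0)$ have no common point on these smaller strata, and they cut $\mathbb P(\mathcal N_e)$ in a finite nonempty set. We obtain a section of
$$
(\mathbf F_1\otimes\mathcal O_{\mathbb P}(1))\oplus\mathcal O_{\mathbb P}(1)^{\oplus(d-1)}
$$
whose zero set is finite and nonempty. This bundle has rank $\dim\mathbb P$, and $\mathbb P$ is smooth and projective. Its top Chern number (7.1) is therefore a sum of positive multiplicities. ∎

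## 8. The g.c.d. for good sections

### 8.1. Proof of Theorem 1.2

By (2.2), the integrals with good sections, divided by $L(\pi\times\tau,s)$, span the ideal generated by
$$
\frac{\gcd_0(\pi\times\tau,s)}{L(\pi\times\tau,s)}\qquad\text{and}\qquad\frac{\gcd_0(\pi\times\tau^\vee,1-s)}{L(\pi\times\tau^\vee,1-s)} .
$$
By Theorem 1.1 these are Laurent polynomials. They vanish at $s_0$ to the orders $\operatorname{codim}\mathcal N(\pi,\tau,s_0)$ and $\operatorname{codim}\mathcal N(\pi,\tau^\vee,1-s_0)$. Hence the ideal is generated by $\prod(1-q^{s_0-s})^{\mu(s_0)}$. This proves the formula up to a unit. Both sides equal $1$ at $q^{-s}=0$, so the unit is $1$. ∎

### 8.2. A criterion in terms of segments

For an irreducible $\rho$ and integers $a\le b$, let $[a,b]_\rho$ be the indecomposable Weil–Deligne representation with constituents $\rho(a),\dots,\rho(b)$. Write $V'(s_0)=\bigoplus_i\Delta_i$, with each $\Delta_i$ indecomposable.

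Call a pair $(i,j)$ *joined* if $\Delta_i^\vee=[a,b]_\rho$, $\Delta_j=[a',b']_\rho$, and $V$ has a summand $[c,d]_\rho$ with
$$
a'\le c\le a\le b'\le d\le b .
$$

**Proposition 8.1.** *The cone $\mathcal N(\pi,\tau,s_0)$ has positive codimension if and only if one of the following holds.*

1. *Some pair $(i,j)$ with $i\ne j$ is joined.*
2. *Some pair $(i,i)$ is joined, and $\operatorname{Sym}^2\Delta_i$ has a nonzero invariant vector.*

*Proof of Proposition 8.1.* Write $x=(x_i)$ with $x_i:\Delta_i^\vee\to V$. The image of $x$ is isotropic if and only if all the maps $x_j^\vee x_i$ vanish.

The space $\operatorname{Hom}_{WD}([a,b]_\rho,[c,d]_\rho)$ is one-dimensional if $c\le a\le d\le b$, with image $[a,d]_\rho$, and is zero otherwise. Hence $(i,j)$ is joined exactly when some composition $\Delta_i^\vee\to V\to\Delta_j$ is nonzero. This settles $i\neq j$.

For $i=j$, polarization replaces $x_i^\vee x_i$ by $x_i^\vee y_i+y_i^\vee x_i$. The space $\operatorname{Hom}_{WD}(\Delta_i^\vee,\Delta_i)$ has dimension at most one, so a nonzero composition is either symmetric or alternating. It survives symmetrization only in the first case. ∎

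If $x\notin\mathcal N(\pi,\tau,s_0)$, then $x^\vee x$ is a nonzero invariant vector of $\operatorname{Sym}^2(V'(s_0))$. So $\mu(s_0)>0$ only at common poles of $L(\operatorname{Sym}^2V',2s)$ and $L(\operatorname{Sym}^2V'^\vee,2-2s)$. For tempered $\tau$ there are none, which recovers the theorem of Kaplan and Luo.

### 8.3. Unramified examples

The maps of rank $k$ from $\mathbb C^a$ to a quadratic space $\mathbb C^m$ with isotropic image form a variety of dimension
$$
k(a+m-k)-\tfrac12k(k+1),\qquad 0\le k\le\min(a,m/2).
$$
This increases with $k$ in the given range.

First let $V$ and $V'$ be trivial, with $n\ge l$. Theorem 1.1 gives
$$
{\gcd}_0(\pi\times\tau,s)=(1-q^{-s})^{-ln-l(l-1)/2}.
$$
The unramified computation [Kap13a, Theorem 1.1] gives only the order $2ln-n(n+1)/2$ at $s=0$, which is smaller when $n>l$.

Next let $l=n=2a$, and let $\chi$ be the nontrivial unramified quadratic character. Let $\pi$ be the generic tempered representation with $V=1^{\oplus l}\oplus\chi^{\oplus l}$. Let $\tau$ be the irreducible principal series induced from $a$ copies of $1$ and $a$ copies of $\chi|\cdot|$.

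The two spaces of homomorphisms in Theorem 1.2 are simultaneously nonzero only when $q^{-s_0}=\pm1$. At these points both cones have codimension $a(a+1)/2$. Therefore
$$
\gcd(\pi\times\tau,s)=(1-q^{-2s})^{a(a+1)/2}\,L(\pi\times\tau,s).
$$
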